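\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Quantitative uniqueness estimates for second order elliptic
equations without bootstrapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lin and Wang on the rate of decay
at infinity of solutions to second order elliptic equations with Lipschitz
leading coefficients and with magnetic and electric potentials. The proof
applies one elementary Carleman estimate on one ball, and involves no
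iteration. It also reduces the loss $t^{C\log\log\log t/\log\log t}$ in the
exponent of their bound to $(\log t)^2$.
\end{abstract}

\section{Introduction}\label{sec1}

We consider the question of how fast a solution of
\begin{equation}\label{eq}
\cP v:=Pv+W(x)\cdot\nabla v+V(x)v+q(x)v=0
\quad\text{in}\quad\Omega=\R^n\setminus\bar B
\end{equation}
can decay at infinity. The set $B$ is bounded, $\Omega$ is connected,
$n\ge2$, and $P=\sum_{jk}a_{jk}(x)\partial_j\partial_k$. The matrix
$A=(a_{jk})$ is real, symmetric and Lipschitz, and for some $\lambda_0>0$
\begin{equation}\label{ellip}
\lambda_0|\xi|^2\le A(x)\xi\cdot\xi\le\lambda_0^{-1}|\xi|^2,
\qquad \xi\in\R^n.
\end{equation}
The functions $v$, $W$, $V$ and $q$ may be complex valued. Decay is
measured by
\[
I(x_0)=\int_{|x-x_0|<1}|v(x)|^2dx,\qquad M(t)=\inf_{|x_0|=t}I(x_0).
\]

The question goes back to Landis. For $\Delta v+Vv=0$ with $V$ bounded and
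complex, Meshkov \cite{me} found that the fastest possible decay is
$\exp(-C|x|^{4/3})$, and Bourgain and Kenig \cite{bk} proved that
$M(t)\ge\exp(-Ct^{4/3}\log t)$ for bounded normalized solutions. Davey
\cite{d1} treated decaying potentials $W$ and $V$ when $P=\Delta$ and $q$
is a complex constant, apart from a borderline rate of decay. The general
equation \eqref{eq}, including that borderline case, was treated by Lin and
Wang \cite[Theorem~1.1]{lw}.

Both \cite{d1} and \cite{lw} iterate a three-ball inequality along a chain
of balls, and \cite{lw} needs two nested iterations. More recently, Davey
\cite{d2} recovered a weaker form of the case of bounded potentials by means
of frequency functions. Davey and Jeznach \cite{dj} developed that method to
allow slower decay of $\nabla A$, and Arya and Banerjee \cite{ab} adapted
the argument of \cite{lw} to a parabolic problem. These proofs also rest on
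iteration. Here we prove the theorem of Lin and Wang directly, in the
following stronger form.

\begin{theorem}\label{main}
Assume \eqref{ellip} and that, for some $\lambda,\epsilon>0$ and
$\kappa_1,\dots,\kappa_4\in\R$,
\begin{equation}\label{hyp}
\left\{
\begin{aligned}
&|W(x)|\le\lambda|x|^{-\kappa_1},\quad |V(x)|\le\lambda|x|^{-\kappa_2},\\
&|\nabla a_{jk}(x)|\le\lambda|x|^{-1-\epsilon},\\
&|q(x)|\le\lambda|x|^{\kappa_3},\quad
 |\nabla q(x)|\le\lambda|x|^{-\kappa_4}.
\end{aligned}\right.
\end{equation}
Let $v\in H^1_{loc}(\Omega)$ be a nontrivial solution of \eqref{eq} with
$|v(x)|\le\lambda|x|^\alpha$, where $\alpha\ge0$. Fix $R_B\ge1$ with
$\bar B\subset\{|x|<R_B\}$, and put
\[
\kappa=\max\Big\{2-2\kappa_1,\frac{4-2\kappa_2}{3},\frac{2+\kappa_3}{2},
\frac{3-\kappa_4}{2},1\Big\},\qquad \rho_0=3+\frac{R_B+1}{\lambda_0}.
\]
Then the following hold, with $C$ and $C'$ depending only on
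$n,\lambda_0,\lambda,\epsilon,\kappa,\alpha$.
\begin{itemize}
\item For each $\rho\ge\rho_0$, the number
$N(\rho)=|\log\min\{M(\rho),1\}|$ is finite and
\begin{equation}\label{new}
M(t)\ge\exp\big(-Ct^\kappa(\log t)^2-CN(\rho)\,t\log t\big)
\quad\text{for}\quad t\ge2\rho.
\end{equation}
\item In particular, there is $t_0=t_0(\lambda_0,\epsilon,R_B)$ such that
\begin{equation}\label{old}
M(t)\ge\exp\big(-(t^\kappa+N_0t)(\log t)^{\gamma(t)}\big)
\quad\text{for}\quad t\ge t_0,
\end{equation}
where
\[
\gamma(t)=\frac{C'(\log t)(\log\log\log t)}{(\log\log t)^2},\qquad
N_0=\sup_{t_0^{1/(1+\epsilon)}<\rho<t_0}N(\rho)<\infty.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The conclusion of \cite[Theorem~1.1]{lw} is
$M(t)\ge\exp(-Ct^\kappa(\log t)^{\gamma(t)})$ for $t\ge t_0$, with $n$ and
$B$ regarded as fixed.
\begin{enumerate}
\item For $\kappa=1$, the constant $C$ there depends on $v$ through $N_0$.
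Estimate \eqref{old} gives this with $C=1+N_0$.
\item For $\kappa>1$, the arXiv version of \cite{lw} lists no dependence on
$v$. Some dependence is unavoidable, since the hypotheses are preserved when
$v$ is multiplied by a small constant. Estimate \eqref{old} allows it to be
placed in either $C$ or $t_0$: one may take $C=1+N_0$ for $t\ge t_0$, or
$C=2$ for $t\ge\max\{t_0,N_0^{1/(\kappa-1)}\}$.
\end{enumerate}
\end{remark}

As in \cite{bk}, we work on a ball centered at $x_0$ whose radius is almost
$R=|x_0|$. The suprema of the coefficients over such a ball do not reflect
their decay. This is why \cite{d1} and \cite{lw} stop the ball far from the
origin and then iterate. We use instead that a point at distance $r$ from
$x_0$ is at distance at least $d=R-r$ from the origin. The coefficients
therefore have majorants that are radial about $x_0$, and a radial weight
$e^{\varphi(r)}$ can be fitted to them. The gain in a Carleman estimate is
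governed by the convexity $h=-(\log|r\varphi'|)'$, and we take
\[
h\approx\frac{1}{d^{1+\epsilon}}+\frac{1}{d\log R}.
\]
The first term controls $\nabla A$ and the second controls the potentials.
Since $\int h\,dr$ is bounded independently of $R$, the slope $|\varphi'|$
stays comparable to a multiple of $1/r$, and one application of the
estimate suffices.

The tools are classical. Carleman estimates for Lipschitz coefficients are
derived from the Rellich identity in \cite{ev} and \cite{bv}, and the factor
$\mu$ below comes from \cite{gl}. Keeping a differentiable potential inside
the operator is an idea used in \cite{df}, \cite{ba}, \cite{d1} and
\cite{lw}. Weights adapted to the coefficients appear in the work of Koch
and Tataru \cite{kt} on strong unique continuation, and in resolvent
estimates such as \cite{da}. Our contribution is the choice of weight above,
which makes the iteration unnecessary. The only outside result that we need
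is interior regularity \cite[Theorem~8.8]{gt}: if $A$ is Lipschitz and
elliptic, $v\in H^1_{loc}$ and $\dv(A\nabla v)\in L^2_{loc}$, then
$v\in H^2_{loc}$.

Section~\ref{sec2} contains the Carleman estimate. We choose the weight in
Section~\ref{sec3} and finish the proof of Theorem~\ref{main} in
Section~\ref{sec4}.

\section{Carleman estimate}\label{sec2}

In this section $r=|x|$, and $G=\{r_1<r<r_2\}$ with $0<r_1<r_2<\infty$. The
operator $\cP$ has the form \eqref{eq} on $G$, with $A$ and $q$ Lipschitz
and $A$ satisfying \eqref{ellip}. Let $\varphi$, $p>0$ and $h>0$ be smooth
real functions of $r\in[r_1,r_2]$ related by
\begin{equation}\label{weight}
\varphi'=-p,\qquad (rp)'=-h\,rp.
\end{equation}

\begin{lemma}\label{carl}
There are $\eta\in(0,1)$ and $C_0>0$, depending only on $n$ and
$\lambda_0$, with the following property. Suppose that almost everywhere in
$G$
\begin{gather}
|A-\Id|+r|\nabla A|\le\eta rh,\label{H1}\\
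r^{-1}+h+|h'|/h\le\eta p,\label{H2}\\
|q|\le\eta p^2,\qquad |q|+r|\nabla q|\le\eta rhp^2,\label{H3}\\
|W|^2\le\eta hp,\qquad |V|^2\le\eta hp^3.\label{H4}
\end{gather}
Then every $u\in H^2(G)$ with compact support in $G$ satisfies
\begin{equation}\label{C}
\int rh\big(|\nabla u|^2+p^2|u|^2\big)e^{2\varphi}dx
\le C_0\int\frac rp\,|\cP u|^2e^{2\varphi}dx.
\end{equation}
\end{lemma}

\begin{proof}
Here $C$ and the constants in $O(\cdot)$ depend only on $n$ and
$\lambda_0$. Write
\[
L=\dv(A\nabla\,\cdot\,),\quad \theta=rh,\quad b=\frac pr,\quad X=Ax,\quad
\mu=\frac{X\cdot x}{r^2}\in[\lambda_0,\lambda_0^{-1}].
\]
For a radial function $g$ we have $X\cdot\nabla g=\mu rg'$, and
\eqref{weight} gives
\begin{equation}\label{der}
rp'=-(1+\theta)p,\qquad rb'=-(2+\theta)b.
\end{equation}
Since $X-x=(A-\Id)x$ and $\mu-1=(A-\Id)x\cdot x/r^2$, it follows from
\eqref{H1} that
\begin{equation}\label{geom}
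\partial_jX_l=\delta_{jl}+O(\eta\theta),\qquad
|\mu-1|+r|\nabla\mu|=O(\eta\theta).
\end{equation}

Set $w=e^\varphi u$ and $f=e^\varphi(L+q)u$, and define
\[
E=\int\theta|\nabla w|^2,\qquad H=\int\theta p^2|w|^2,\qquad
F=\int b^{-1}|f|^2.
\]
We shall prove that $E+H\le CF$. From $e^\varphi\nabla u=\nabla w+bxw$ we
get
\begin{equation}\label{conj}
f=Lw+2bX\cdot\nabla w+\big(\mu p^2+q+\dv(bX)\big)w.
\end{equation}
By \eqref{der} and \eqref{geom}, $\dv(bX)=(n-2)b+g$ with $g=O(b\theta)$.
Hence
\begin{equation}\label{split}
Lw+Uw=f-gw-2bDw,
\end{equation}
where
\[
U=\mu p^2+\re q,\qquad Dw=X\cdot\nabla w+mw,\qquad
m=\frac{n-2}{2}+i\,\frac{\im q}{2b}.
\]

To estimate $H$, we multiply \eqref{split} by $2\overline{Dw}$, integrate,
and take real parts. Two integrations by parts give the Rellich identity
(repeated indices are summed)
\begin{align*}
2\re\int Lw\,(X\cdot\nabla\bar w)
&=\int\dv(a_{jk}X)\,\partial_kw\,\partial_j\bar w
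-2\re\int a_{jk}\,\partial_jX_l\,\partial_kw\,\partial_l\bar w\\
&=(n-2)\int A\nabla w\cdot\nabla\bar w+O(\eta)E,
\end{align*}
where we used \eqref{H1} and \eqref{geom}. Moreover,
\[
2\re\int Lw\,\bar m\bar w=-(n-2)\int A\nabla w\cdot\nabla\bar w
-2\re\int\bar w\,A\nabla w\cdot\nabla\bar m,
\]
and by \eqref{der} and \eqref{H3},
\[
|\nabla m|\le\frac{r|\nabla q|+(2+\theta)|q|}{2p}\le2\eta\theta p.
\]
Adding the two identities, we obtain
\begin{equation}\label{t1}
2\re\int Lw\,\overline{Dw}=O(\eta)(E+H).
\end{equation}
Next, $U$ is real and $U=O(p^2)$. By \eqref{der}, \eqref{geom} and
\eqref{H3},
\begin{align*}
(n-2)U-\dv(UX)&=-2U-X\cdot\nabla U+O(\eta\theta p^2)\\
&=-2\mu p^2+2(1+\theta)\mu^2p^2+O(\eta\theta p^2)\\
&=\big(2\mu^2+O(\eta)\big)\theta p^2.
\end{align*}
Therefore
\begin{equation}\label{t2}
2\re\int Uw\,\overline{Dw}=\int\big((n-2)U-\dv(UX)\big)|w|^2
\ge(2\lambda_0^2-C\eta)H.
\end{equation}
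On the right side of \eqref{split} we complete the square. Since
$b\theta^2=\theta hp\le\eta\theta p^2$ by \eqref{H2},
\begin{equation}\label{t3}
2\re\int(f-gw-2bDw)\overline{Dw}\le\int\frac{|f-gw|^2}{4b}\le F+C\eta H.
\end{equation}
Together, \eqref{split}--\eqref{t3} give
\begin{equation}\label{Hest}
H\le CF+C\eta(E+H).
\end{equation}

To estimate $E$, observe that \eqref{conj}, \eqref{H2} and \eqref{H3} imply
\[
|Lw|\le|f|+Cp|\nabla w|+Cp^2|w|,\qquad |\nabla\theta|\le\theta p.
\]
As $\theta|f||w|\le b^{-1}|f|^2+b\theta^2|w|^2$, we find
\[
\lambda_0E\le\int\theta A\nabla w\cdot\nabla\bar w
=-\int\bar w\,(\theta Lw+A\nabla w\cdot\nabla\theta)
\le F+CH+C\sqrt{EH}.
\]
Thus $E\le C(F+H)$. For small $\eta$, this and \eqref{Hest} yield
$E+H\le CF$. Because $e^\varphi|\nabla u|\le|\nabla w|+p|w|$, we have
proved \eqref{C} with $L+q$ in place of $\cP$.

Finally, $|Pu-Lu|\le C|\nabla A||\nabla u|$, and $|\nabla A|^2\le\eta hp$
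by \eqref{H1} and \eqref{H2}. With \eqref{H4} this gives
\[
\frac rp\,|\cP u-(L+q)u|^2\le C\eta\,rh\big(|\nabla u|^2+p^2|u|^2\big),
\]
which is absorbed by the left side of \eqref{C} when $\eta$ is small.
\end{proof}

\section{Proof of Theorem~\ref{main} -- Part I: choice of the weight}
\label{sec3}

From now on, constants depend only on
$n,\lambda_0,\lambda,\epsilon,\kappa,\alpha$, and $B_s=\{|y|<s\}$. By
\eqref{hyp} and the definition of $\kappa$, for $|x|\ge R_B$ we have
\begin{equation}\label{kap}
|W|^2\le C|x|^{\kappa-2},\quad |V|^2\le C|x|^{3\kappa-4},\quad
|q|+|x||\nabla q|\le C|x|^{2\kappa-2}.
\end{equation}

Fix $\rho\ge\rho_0$ and $x_0$ with $|x_0|=t\ge2\rho$. We normalize $A(x_0)$
by the change of variables
\[
x=x_0+Ty,\qquad T=\lambda_0^{1/2}A(x_0)^{1/2},\qquad u(y)=v(x).
\]
Note that $\lambda_0|y|\le|Ty|\le|y|$. The function $u$ solves an equation
$\tilde\cP u=0$ of the form \eqref{eq}, with coefficients
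\[
\tilde A=\lambda_0T^{-1}A(x)T^{-1},\quad \tilde W=\lambda_0T^{-1}W(x),\quad
\tilde V=\lambda_0V(x),\quad \tilde q=\lambda_0q(x).
\]
The matrix $\tilde A$ has ellipticity constant $\lambda_0^2$, and
$\tilde A(0)=\Id$. Let $\eta$ be the constant of Lemma~\ref{carl} for this
ellipticity constant. Put
\[
R=|T^{-1}x_0|,\qquad S=R-3-R_B/\lambda_0,\qquad r=|y|,\qquad d=R-r.
\]
Then $10\le t\le R\le t/\lambda_0$ and $S\ge5$. For $r\le S+3$ we have
$d\ge1$ and
\begin{equation}\label{loc}
R_B\le\lambda_0d\le|x|\le2R.
\end{equation}
In particular $u$ is defined on $B_{S+3}$, and $u\in H^2(B_{S+3})$ by
interior regularity. Since $\kappa\ge1$, \eqref{kap} and \eqref{loc} show
that on this ball
\begin{equation}\label{pot}
|\tilde W|^2\le\frac{CR^{\kappa-1}}{d},\quad
|\tilde V|^2\le\frac{CR^{3\kappa-3}}{d},\quad
|\tilde q|+d|\nabla\tilde q|\le CR^{2\kappa-2}.
\end{equation}
Also, the Lipschitz constant of $\tilde A$ on $B_r$ is at most
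$Cd^{-1-\epsilon}$, so
\begin{equation}\label{met}
|\tilde A-\Id|+r|\nabla\tilde A|\le C_1rd^{-1-\epsilon}.
\end{equation}

Let $C_2\ge1$ be a large constant, to be fixed below. No constant $C$ will
depend on it until it is fixed. For a parameter
\begin{equation}\label{tau}
\tau\ge C_2R^{\kappa-1}\log R
\end{equation}
and for $1/4\le r\le S+2$, define
\begin{equation}\label{choice}
h=\frac{C_1}{\eta\,d^{1+\epsilon}}+\frac1{d\log R},\quad
p=\frac{\tau R}{r}\exp\Big(\int_r^{S+2}h\Big),\quad
\varphi=\int_r^Sp.
\end{equation}
These functions satisfy \eqref{weight}. As $1\le d\le R$, the integral of
$h$ is at most $C_1/(\eta\epsilon)+1$. Consequently
\begin{equation}\label{slope}
\tau\le\frac{\tau R}{r}\le p\le\frac{C\tau R}{r}.
\end{equation}

We check the hypotheses of Lemma~\ref{carl} for $\tilde\cP$ on
$G=\{1/4<r<S+2\}$. Condition \eqref{H1} follows from \eqref{met}. From
\eqref{tau}, \eqref{slope} and $h\ge1/(d\log R)$ we get
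\begin{equation}\label{low}
p\ge C_2R^{\kappa-1},\qquad hp\ge\frac{C_2R^{\kappa-1}}{d},\qquad
rhp^2\ge\frac{C_2R^{2\kappa-1}}{d}.
\end{equation}
The left side of \eqref{H2} is at most $C$, and \eqref{pot} gives
$|\tilde q|+r|\nabla\tilde q|\le CR^{2\kappa-1}/d$. Comparing these bounds
and \eqref{pot} with \eqref{low}, we see that \eqref{H2}--\eqref{H4} hold
once $C_2$ is large.

\section{Proof of Theorem~\ref{main} -- Part II: a three-ball inequality}
\label{sec4}

Take $\chi\in C_0^\infty(G)$ with $\chi=1$ for $1/2\le r\le S+1$ and
$|\nabla\chi|+|\nabla^2\chi|\le C$. Then $\tilde\cP(\chi u)$ vanishes for
$1/2<r<S+1$ and is bounded by $C(|u|+|\nabla u|)$ elsewhere. We apply
\eqref{C} to $\chi u$. By \eqref{low}, $rhp^2\ge1$ and $r/p\le R$. Since
$\varphi$ is decreasing and $\varphi(S)=0$, we obtain
\begin{equation}\label{three}
\int_{B_S\setminus B_1}|u|^2\le
CR\Big(e^{2\varphi(1/4)}\|u\|^2_{H^1(B_{1/2})}
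+e^{2\varphi(S+1)}\|u\|^2_{H^1(B_{S+2})}\Big).
\end{equation}
By \eqref{slope},
\[
\varphi(1/4)\le C\tau R\log R,\qquad \varphi(S+1)\le-\tau.
\]

The gradients are removed by Caccioppoli's inequality. For $s=1/2$ or
$s=S+2$, let $\zeta\in C_0^\infty(B_{s+1/2})$ satisfy $0\le\zeta\le1$,
$|\nabla\zeta|\le C$, and $\zeta=1$ on $B_s$. Multiplying $\tilde\cP u=0$
by $\zeta^2\bar u$, integrating by parts and using Young's inequality, we
get
\begin{align*}
\int_{B_s}|\nabla u|^2
&\le C\int_{B_{s+1/2}}\big(1+|\nabla\tilde A|^2+|\tilde W|^2
+|\tilde V|+|\tilde q|\big)|u|^2\\
&\le CR^{2\kappa-2}\int_{B_{s+1/2}}|u|^2.
\end{align*}

We now return to the variable $x$. The image of $B_1$ lies in
$\{|x-x_0|<1\}$. By \eqref{loc}, the integral of $|v|^2$ over the image of
$B_{S+3}$ is at most $CR^{n+2\alpha}$. The image of $B_S\setminus B_1$
contains the unit ball centered at $z=\rho x_0/t$. Indeed, if $|x-z|<1$,
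then $|y|\ge|x-x_0|\ge t-\rho-1\ge1$ and
\[
|y|<|T^{-1}(z-x_0)|+\frac1{\lambda_0}
=R-\frac{\rho R}{t}+\frac1{\lambda_0}\le R-\rho_0+\frac1{\lambda_0}=S.
\]
Thus \eqref{three} implies
\[
I(z)\le CR^{2\kappa-1+n+2\alpha}
\Big(e^{C\tau R\log R}I(x_0)+e^{-2\tau}\Big).
\]
Since $e^\tau\ge R^{C_2}$, we can fix $C_2$ so large that the factor in
front is at most $e^\tau/2$. Then, for every $\tau$ satisfying \eqref{tau},
\begin{equation}\label{key}
M(\rho)\le I(z)\le e^{C\tau R\log R}I(x_0)+\tfrac12e^{-\tau}.
\end{equation}

Suppose for the moment that $N(\rho)<\infty$, and take
$\tau=C_2R^{\kappa-1}\log R+N(\rho)$. Then $M(\rho)\ge e^{-\tau}$, and
\eqref{key} gives
\[
I(x_0)\ge\tfrac12\exp(-\tau-C\tau R\log R).
\]
As $t\le R\le t/\lambda_0$, this proves \eqref{new}.

Next we show that $N$ is bounded on compact subsets of $[\rho_0,\infty)$.
Since $I$ is continuous, it is enough to know that $v$ does not vanish on
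any ball. This is the classical unique continuation property \cite{aks},
and it also follows from Lemma~\ref{carl}. Let
$\Omega'=\Omega\setminus\{0\}$, suppose that $v=0$ near $x_1\in\Omega'$,
and let $0<s'<s<\operatorname{dist}(x_1,\partial\Omega')$. Change variables
as in Section~\ref{sec3} with $x_1$ in place of $x_0$, so that $u=0$ on
$B_{2r_1}$ for some $r_1\in(0,s')$. Take $h$ to be a large constant and
$p=\tau e^{-hr}/r$. Then \eqref{H1}--\eqref{H4} hold on $\{r_1<r<s\}$ for
all large $\tau$. Apply \eqref{C} to $\chi u$, where
$\chi\in C_0^\infty(B_s)$ equals $1$ on $B_{s'}$. As $\varphi$ is
decreasing, we get $\int_{B_{s'}}|u|^2=O(\tau^{-3})$, so $u=0$ on $B_{s'}$.
Hence $v=0$ for
$|x-x_1|<\lambda_0\operatorname{dist}(x_1,\partial\Omega')$. It follows
that the set of points near which $v$ vanishes is open and closed in the
connected set $\Omega'$. It is empty because $v$ is nontrivial.

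Finally we deduce \eqref{old}. Choose $t_0\ge e^e$ so large that
$\rho_0\le t_0^{1/(1+\epsilon)}<t_0/2$ and
\[
(\log t)(\log\log\log t)\ge(\log\log t)^2\quad\text{for all}\quad t\ge t_0.
\]
Then $N(t_0/2)\le N_0<\infty$. Let $C\ge1$ be the constant in \eqref{new}
and set $C'=2+\log C$. For $t\ge t_0$,
\[
C(\log t)^2\le(\log t)^{C'}\le(\log t)^{\gamma(t)}.
\]
So \eqref{new} with $\rho=t_0/2$ implies \eqref{old}, and
Theorem~\ref{main} is proved.\qed

\begin{remark}
When $\kappa>1$, one more logarithm can be saved. Let
$\sigma=\min\{\kappa-1,1\}$, and replace the term $1/(d\log R)$ in
\eqref{choice} by $d^{\sigma-1}R^{-\sigma}$, whose integral is at most
$1/\sigma$. Then $h\ge1/R$, and \eqref{loc} gives
\[
|x|^{j(\kappa-1)-1}\le CR^{j(\kappa-1)}h,\qquad j=1,2,3.
\]
By \eqref{kap} and \eqref{slope}, conditions \eqref{H1}--\eqref{H4} now
hold for all $\tau\ge C_2R^{\kappa-1}$. We still have $rhp^2\ge1$ and
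$r/p\le R$, and $e^\tau\ge R^{C_2(\kappa-1)}$. The argument above then
yields
\[
M(t)\ge\exp\big(-C(t^\kappa+N(\rho)t)\log t\big),\qquad t\ge2\rho,
\]
which has the same form as the bound of Bourgain and Kenig.
\end{remark}

\end{document}
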